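# Rank 3 distributions with 6-dimensional square: models and symmetry bounds beyond maximal class

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $D$ is a smooth bracket-generating rank 3 distribution with $\dim D^2=6$ on a connected $n$-manifold $M$. Its algebra of infinitesimal symmetries is $\operatorname{sym}D$. Fibonacci numbers are normalized by $\mathrm{Fib}_1=\mathrm{Fib}_2=1$.

### Known results

Doubrov and Zelenko [1] treated distributions of *maximal class*. For each type $(k,l)$ they found a flat model with symmetry algebra $\mathfrak G_{k,l}$, and a canonical frame on a bundle of dimension $\dim\mathfrak G_{k,l}$. In [2] they showed that the model of type $(2,n-6)$, $n\ge7$, has symmetry dimension $\mathrm{Fib}_{n-1}+n+2$. We call it the *Fibonacci model*.

Day, Doubrov and Zelenko [3] proved that maximal class holds at generic points for $n\le7$, but can fail for $n=8$. In dimension 8 the most symmetric distribution has a 29-dimensional algebra and is not of maximal class. From experiments in dimensions 9 and 10, they conjectured that for every $n>8$ the largest symmetry dimension is attained in maximal class.

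Doubrov and Zelenko [4] proved an abstract existence theorem for canonical frames that does not need maximal class. To my knowledge, outside maximal class there was no description of the models for general $n$, and no explicit bound in terms of $n$.

### The models

An **admissible pair** $(k,\mathfrak p)$ consists of an integer $k\ge2$ and a finite-dimensional real Lie algebra $\mathfrak p$. The algebra has two generators $X,f_0$ and is bigraded by the number of occurrences of each. Put $f_i=(\operatorname{ad}X)^if_0$, and let $r$ be the number of nonzero $f_i$. We require
$$l:=r-2k+1\ge0,\qquad [f_i,f_j]=0\quad\text{for } i+j\le 2k-2 .$$

Let $F=\langle f_0,\dots,f_{r-1}\rangle$, and let $\mathfrak b=\mathfrak b_1\oplus\mathfrak b_2\oplus\cdots$ be the subalgebra generated by $\mathfrak b_1=F$. Let $E=F^*$, with basis $e_0,\dots,e_{r-1}$ given by $\langle e_i,f_j\rangle=(-1)^i\delta_{i+j,r-1}$. Define
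$$\mathfrak z=\mathfrak p\ltimes I,\qquad I=E\oplus\mathbb R\eta,\qquad [X,e_i]=e_{i+1},\qquad [e,f]=\langle e,f\rangle\eta .$$
Here $I$ is abelian, $\eta$ is central and $e_r=0$. Put
$$\mathfrak v=\langle e_0,\dots,e_{k+l-2},f_0,\dots,f_{k-2}\rangle .$$
The **model** of the pair is the invariant distribution $\langle X,e_{k+l-1},f_{k-1}\rangle$ on $\exp\mathfrak z/\exp\mathfrak v$.

Put $P(t)=\sum t^if_i/i!$ and $F^j(t)=\langle P(t),\dots,P^{(j)}(t)\rangle$. Elements of $\mathfrak b$ act as left-invariant vector fields on $B=\exp\mathfrak b$. Let $W_k$ be the space of polynomials $H$ on $B$ such that
$$uu'H=0\qquad\text{for all }t,\ u\in F^{k-2}(t),\ u'\in F^{k-1}(t).$$
Since $[P,P']=0$, we have $W_k\subset W:=W_2=\{H: P(t)^2H=0\text{ for all }t\}$.

### New results

Section 2 defines an open dense set of *regular* covectors in $D^\perp$, and the *corank* $c\ge1$ of such a covector. Maximal class is the case $c=1$.

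**Theorem A.** Let $\lambda$ be a regular covector of any corank $c$.

1. It determines an admissible pair with $\dim\mathfrak b=n-3$ and $\dim[\mathfrak b,\mathfrak b]=c-1$. Every admissible pair arises in this way from its own model.
2. Let $\mathfrak G$ be the symmetry algebra of the model. Then $\dim\operatorname{sym}D\le\dim\mathfrak G$. Equality implies that $D$ is equivalent to the model near the base point of $\lambda$. Near a generic $\lambda$ there is a canonical frame on a bundle of dimension $\dim\mathfrak G$.
3. Let $n\ge9$. Then $c\le n-7$. If $l>0$, then $\dim\mathfrak G-\dim W_k\in\{n+1,n+2\}$. If $l=0$, then $c=1$ and $\dim\mathfrak G=2n+2$.

The Main Theorem of [1] is the case of abelian $\mathfrak b$.

**Theorem B.** Let $n\ge9$, and suppose that $D$ has a regular covector $\lambda$ of corank $c\le\max\{4,(n+11)/14\}$. This is automatic for $n\le11$. Then
$$\dim\operatorname{sym}D\le \mathrm{Fib}_{n-1}+n+2 .$$
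If equality holds, then near the base point of $\lambda$ the distribution is the Fibonacci model, or $n=11$ and it is one exceptional model of corank 4. Both models attain the bound, which is 68 for $n=11$.

**Theorem C.** Let $n\ge9$ and $q=\lfloor n/2\rfloor-1$, with no assumption on the corank.

1. $\dim\operatorname{sym}D\le n+2+\binom{n-3+q}{q}<2.6^{\,n-2}$.
2. An infinitesimal symmetry is determined by its ordinary jet of order $\lfloor n/2\rfloor-2$ at any equiregular point. This order is optimal for every $n\ge9$.

Together with [2], Theorem C shows that the largest symmetry dimension is $e^{\Theta(n)}$. Theorem B proves the conjecture of [3] for $n=9,10,11$, and in all dimensions for coranks up to a linear function of $n$. **I do not prove the conjecture for $n\ge12$ and larger corank.**

## 2. The symbol

We use the symplectification of [1], followed by a quotient. The resulting graded algebra is a variant of the Jacobi–Tanaka algebra of [3]. A covector is **regular** if all the distributions constructed in this section have constant rank near it.

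### The space of pointed abnormal curves

Let $\pi:\mathcal P=D^\perp\setminus(D^2)^\perp\to M$, with vertical distribution $\mathcal V$. The restriction of the symplectic form to $\mathcal P$ has a one-dimensional kernel $\mathbb RX$. The line $\pi_*\mathbb RX(\lambda)$ is the kernel of $\lambda([\cdot,\cdot])$ on $D$ [1, Lemma 1].

The operator $\nabla=\operatorname{ad}X$ acts on $T\mathcal P/\mathbb RX$ and preserves its symplectic form. Since $\dim D^2=6$, we have, as in [1, §2],
$$\mathcal V+\nabla\mathcal V=\mathcal V^\angle=\pi_*^{-1}D/\mathbb RX,$$
and one more application of $\nabla$ raises the rank by 2.

Put $J=\sum_i\nabla^i\mathcal V$ and $K=J^\angle$. Then $K$ is the largest $\nabla$-invariant submodule of $\mathcal V$, and it contains the Euler field. The **corank** is $c=\operatorname{rank}K$. By the Jacobi identity, $K+[K,K]\subset\mathcal V$ is also $\nabla$-invariant. Hence $K$ is involutive.

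Let $Z=\mathcal P/K$ be the local quotient. It carries a line field, again written $\mathbb RX$, and the distribution $V=\mathcal V/K$ tangent to the fibres of $Z\to M$. The distribution $\mathbb RX+V+[X,V]$ is the preimage of $D$. Thus the pair $(\mathbb RX,V)$ determines $D$, and symmetries of $D$ lift to symmetries of the pair.

Put $\mathcal H=\mathbb RX+\sum_i(\operatorname{ad}X)^iV$. The bundle $\Delta=\mathcal H/\mathbb RX\cong J/K$ has rank $2(n-2-c)$ and again carries $\nabla=\operatorname{ad}X$. Let $L:\Lambda^2\Delta\to TZ/\mathcal H$ be the Levi bracket, and put $V^+=V+\nabla V$. Vertical fields preserve the preimage of $D$, so
$$L(V,V^+)=0.\tag{1}$$

For $\alpha\in\mathcal H^\perp$ put $\sigma_\alpha=\alpha\circ L$. This form is $\nabla$-parallel when $\alpha$ is $X$-invariant. The Liouville form, pulled back by a section of $\mathcal P\to Z$, gives a nondegenerate $\sigma_\alpha$. Extending this covector invariantly from a transversal to $X$, we obtain a parallel symplectic form $\sigma=\sigma_\theta$ on $\Delta$ with $V^\angle=V^+$.

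### The flag

The increments of rank in $V\subset V+\nabla V\subset\cdots\subset\Delta$ are nonincreasing. They equal 2 for $k\ge2$ steps, and then 1 for $l\ge0$ steps. Hence $\operatorname{rank}\Delta=2r$, where
$$r=2k+l-1=n-2-c.$$

Put $\Delta^{k+l-2}=V$. Extend this upwards by $\Delta^{p+1}=\Delta^p+\nabla\Delta^p$, and downwards by $\Delta^{p-1}=\{u\in\Delta^p:\nabla u\in\Delta^p\}$. Since $\sigma$ is parallel, with $d=2k+2l-2$ we get
$$\Delta^{-1}=0,\qquad\Delta^d=\Delta,\qquad(\Delta^p)^\angle=\Delta^{d-1-p}.$$
The map $\nabla:\operatorname{gr}^p\Delta\to\operatorname{gr}^{p+1}\Delta$ is injective for $p\le k+l-2$.

Choose $e\in\Delta^0$ and $f\in\Delta^l$ so that $\nabla^le,f$ give a basis of $\operatorname{gr}^l\Delta$. Put $e_i=\nabla^ie$ and $f_j=\nabla^jf$, and assign them the *levels* $i$ and $j+l$.

The form $\sigma$ vanishes on pairs of total level less than $d$. Differentiating this fact shows that, in total level $d$, moving one derivative from one argument to the other changes the sign. Since $d$ is even, the products $\sigma(e_i,e_j)$ and $\sigma(f_i,f_j)$ of total level $d$ vanish. The plane $V^+/V$ is symplectic, so after rescaling $e$,
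$$\sigma(e_i,f_j)=(-1)^i\qquad(i+j=r-1).$$
Therefore $e_0,\dots,e_{r-1},f_0,\dots,f_{r-1}$ give a basis of $\operatorname{gr}\Delta$. The classes of $e_r$ and $f_r$ at their levels vanish, because $e_r\in(\Delta^{l-1})^\angle=\Delta^{r-1}$ and $r+l>d$.

**Lemma 1.** The line $N=L(V^+,V^+)$ contains $L(e_i,\Delta)$ for every $i$. Moreover, $L(f_i,f_j)=0$ for $i+j\le2k-2$.

*Proof.* Extend $\alpha\in\mathcal H^\perp$ invariantly along a trajectory of $X$, and write $\sigma_\alpha=\sigma(T\cdot,\cdot)$. The operator $T$ is parallel and self-adjoint. By (1) it preserves $V$, and hence every $\Delta^p$. So the sign argument above applies to $\sigma_\alpha$, which proves the second assertion.

On the symplectic plane $V^+/V$, the operator $T$ is a scalar. This scalar is a continuous eigenvalue of a parallel operator, so it is constant along the trajectory. If $\alpha$ annihilates $N$ at one point, the scalar is therefore identically zero.

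The injection $\nabla^{k+l-1}:\Delta^0\to V^+/V$ commutes with $T$. Hence $Te=0$ along the trajectory, and so $Te_i=0$ for all $i$. ∎

### The graded algebra

Give $X$ weight 1, and give the preimage of $\Delta^p$ weight $10n^2+p$. Iterated brackets define a filtration of $TZ$. Let $\mathfrak z$ be its graded Lie algebra at the given point.

Brackets with $X$ can be absorbed into the flag. Since $10n^2$ is large, the weight of a nonzero bracket determines its *length*, meaning the number of its factors from $\Delta$. Thus $\mathfrak z=\mathbb RX\ltimes\mathfrak a$ is also graded by length, and $\mathfrak a$ is generated by $\mathfrak a_1=\operatorname{gr}\Delta=E\oplus F$.

The covector $\theta$ is nonzero on $N$. So Lemma 1 gives, in $\mathfrak z$,
$$[E,E]=0,\qquad[e_i,f_j]=(-1)^i\delta_{i+j,r-1}\eta,\qquad[f_i,f_j]=0\quad(i+j\le2k-2).$$
Here $\eta\ne0$ has smaller weight than every nonzero $[f_i,f_j]$.

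The element $\eta$ commutes with the generators $X,e_0,f_0$. To see this, write it up to sign as $[e_0,f_{r-1}]$, $[e_1,f_{r-2}]$ and $[e_{r-2},f_1]$ respectively, and apply the Jacobi identity.

Hence $I=E\oplus\mathbb R\eta$ is an abelian ideal. By the gradings it is complementary to the subalgebra $\mathfrak p$ generated by $X,f_0$. Weight and length make $\mathfrak p$ bigraded. So $(k,\mathfrak p)$ is admissible, $\operatorname{gr}V=\mathfrak v$, and
$$\dim\mathfrak b=\dim Z-r-2=n-3,\qquad\dim[\mathfrak b,\mathfrak b]=c-1.$$

### Every pair occurs

Take an admissible pair. Its bracket relations show that the model $D_0$ is well defined and bracket generating, with $\dim D_0^2=6$, on a manifold of dimension $n=\dim\mathfrak b+3$.

Write $Z_0=\exp\mathfrak z=A\cdot\exp(tX)$, where $A=\exp\mathfrak a$ and $\mathfrak a=\mathfrak b\ltimes I$. The left-invariant pair $(\mathbb RX,\mathfrak v)$ becomes
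$$\mathbb R\partial_t,\qquad V(t)=F^{k-2}(t)\oplus F^{k-1}(t)^\perp\subset F\oplus E.\tag{2}$$

The bundle $\mathcal H^\perp\subset T^*Z_0$ has dimension $2n-3$. It maps to $D_0^\perp$ compatibly with the Liouville forms. Near the covector dual to $\eta$, the differential of its Liouville form has kernel $\mathbb R\partial_t$, because $E\oplus F$ is symplectic.

The map does not kill $\partial_t$, so it is a local diffeomorphism there. It identifies the fibres of $\mathcal H^\perp\to Z_0$ with the leaves of $K$, because $\mathfrak v$ contains no nonzero $\operatorname{ad}X$-invariant subspace. Our construction therefore recovers $Z_0$ and the given pair. This proves Theorem A(1).

## 3. Proof of Theorem A(2)

**Lemma 2.** A symmetry $\xi$ of $D$ that vanishes to infinite order at one point is zero.

*Proof.* The function $h(\lambda)=\langle\lambda,\xi\rangle$ on $\mathcal P$ is fibrewise linear and satisfies $Xh=0$. So the set where $h$ vanishes to infinite order is a union of fibres and is invariant under the flow of $X$. By Chow's theorem this set is all of $\mathcal P$. Thus $\xi$ is a symmetry lying in $D$, and $\dim D^2=6$ forces $\xi=0$. ∎

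Let $\mathfrak G$ now denote the algebra of polynomial vector fields on $Z_0$ preserving the two distributions (2). These fields preserve the filtration, so the part of $\mathfrak G$ of negative weighted degree is $\mathfrak z$.

In exponential coordinates of an adapted frame on $Z$, weighted dilations contract $(\mathbb RX,V)$ to (2). This is the usual nilpotent approximation. The lowest weighted term in the Taylor series of a lifted symmetry therefore lies in $\mathfrak G$. By Lemma 2, $\dim\operatorname{sym}D\le\dim\mathfrak G$.

The algebra $\mathfrak G$ acts on the model, and the action is faithful because $\operatorname{ad}X$ has no nonzero invariant subspace in $\mathfrak v$. Applying the inequality to $D_0$ gives $\mathfrak G=\operatorname{sym}D_0$, once $\mathfrak G$ is known to be finite-dimensional.

We quote the following theorem from [4, §§2–3].

> Let two integrable distributions on a filtered manifold have zero intersection and bracket-generating sum, with the sum compatible with the filtration. Suppose that the bracket pairing of their symbols has zero left and right kernels. Then the generalized Tanaka prolongation of the symbol is finite-dimensional. Where its graded dimensions are constant, there is a natural absolute parallelism on a bundle of the same dimension as the prolongation.

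For our pair, the prolongation is the largest transitive graded extension of $\mathfrak z$ whose nonnegative part preserves $\mathbb RX$ and $\mathfrak v$ modulo itself. This is $\mathfrak G$. The hypotheses hold because $X$ has weight 1 and $\operatorname{ad}X$ is injective on $\mathfrak v$. This gives the frame. For $n\ge9$, finite dimensionality is proved independently below, so Theorems B and C do not depend on [4].

Finally, suppose that $\dim\operatorname{sym}D=\dim\mathfrak G$. Then $\operatorname{gr}\operatorname{sym}D=\mathfrak G$, so $\operatorname{sym}D$ is locally transitive on $Z$. It contains a field whose leading term is the generator of dilations. The eigenspaces of this field give an isomorphism $\operatorname{sym}D\cong\mathfrak G$.

The isotropy algebra and the preimages of $\mathbb RX$ and $V$ are invariant under this field. They therefore correspond to their counterparts in the model, and the two homogeneous structures are locally equivalent. ∎

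## 4. Proof of Theorem A(3)

From now on $n\ge9$ and $m=n-3=\dim\mathfrak b$.

If $r\le4$, the relations $(\operatorname{ad}f_0)^2X=(\operatorname{ad}X)^4f_0=0$ make $\mathfrak p$ a quotient of the 6-dimensional positive part of $G_2$, by Serre's theorem. But $\dim\mathfrak p=n-2\ge7$. Hence $r\ge5$, that is, $c\le n-7$.

The polynomial
$$C(s,t)=[P(s),P(t)]$$
is divisible by $(s-t)^{2k-1}$ and has degree at most $r-1$ in $s$. So $l=0$ forces $\mathfrak b$ to be abelian.

An element of $\mathfrak G$ has the form $\xi_A+\rho\,\partial_t$. The field $\xi_A$ on $A$ determines the element and preserves the distribution $\mathfrak a_1$. Graded by length, $\mathfrak G=\bigoplus\mathfrak G_j$ is thus a subalgebra of the Tanaka prolongation of $\mathfrak a$ [5]. In particular $\mathfrak G_{<0}=\mathfrak a$, and an element of nonnegative degree commuting with $\mathfrak a_1$ is zero.

For $l=0$ we have $k\ge3$. By [1, §5.2], $\mathfrak G_0=\mathfrak{sl}_2\oplus\mathfrak{gl}_2$ and its first prolongation vanishes. Hence $\dim\mathfrak G=2r+8=2n+2$.

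Assume now that $l>0$. An element of $\mathfrak G_0$ is tangent to each curve of subspaces $\Delta^p(t)$. Taking $p=0$ shows that it preserves $E$. Taking $p=l$ shows that it acts on $\mathfrak a_1/E=F$ through the algebra $\mathfrak{gl}_2$ of the rational normal curve $P(t)$. In particular, *this action never has rank one*.

Let $S\in\mathfrak G_0$ be the identity on $I$ and zero on $\mathfrak b$. We decompose $\mathfrak G$ by the eigenvalues of $\operatorname{ad}S$, which are integers at most 1.

### Eigenvalue 1

Use coordinates $(b,y,z)\in B\times F^*\times\mathbb R$ on $A$ in which the left-invariant fields are $\partial_{y_i}$ and $\hat f_i=f_i+y_i\partial_z$. The fields of eigenvalue 1 that preserve $\mathfrak a_1$ are exactly
$$\xi_H=H\partial_z+\sum_i(f_iH)\,\partial_{y_i},\qquad H=H(b).$$
We have $[\hat f,\xi_H]=\sum_i(ff_iH)\partial_{y_i}$. By (2), $\xi_H\in\mathfrak G$ if and only if $H\in W_k$.

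### The other eigenvalues

**Lemma 3.**

(a) If $u\in\mathfrak G_0$ and $[u,F]=0$, then $u\in\mathbb RS$.

(b) If $u\in\mathfrak G_1$ and $[u,F]\subset\mathbb RS$, then $[u,F]=0$.

(c) If $u\in\mathfrak G_j$ with $j\ge1$ and $[u,F]=0$, then $u=0$.

*Proof.* When $[u,F]=0$, the Jacobi identity gives
$$[[u,e],f]=\langle e,f\rangle[u,\eta].\tag{3}$$
Since elements of $\mathfrak G_0$ preserve $E$, this proves (a).

For (b), write $[u,f]=\beta(f)S$. We may assume that $u$ has eigenvalue 0. Then $w=[u,\eta]$ lies in $E$, and $\psi_e=[u,e]$ has eigenvalue 1. The Jacobi identity gives
$$\psi_ef=\langle e,f\rangle w+\beta(f)e .$$
Since $\psi_e$ preserves each $V(t)$, we have $\langle\psi_eP,P'\rangle=0$ for all $e$. Thus $\langle w,P'\rangle P+\beta(P)P'=0$, and so $\beta=0$.

For (c), first note that an element of nonnegative degree commuting with both $F$ and $\eta$ is zero. This follows by induction from (a), because by (3) the property passes from $u$ to $[u,e]$. It therefore suffices to show that $u'=[u,\eta]$ vanishes. This element commutes with $F$.

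- If $j=1$, then $u'\in F$. By (3), $[u,e]$ acts on $F$ with rank at most one, so $u'=0$.
- If $j=2$, then $u'\in\mathbb RS$ by (a). Applying (b) to $[u,e]$ gives $u'=0$.
- If $j\ge3$, then $u'=0$ by induction on $j$. ∎

Negative eigenvalues do not occur in $\mathfrak G_{\le0}$. An element of least degree with a negative eigenvalue would commute with $F$. By (c), they do not occur at all.

Fields of eigenvalue 0 project to $\exp\mathfrak p=B\times\mathbb R$. By Lemma 3 and induction on the degree, the kernel of this projection is $\mathbb RS$. The projected fields preserve $\mathbb R\partial_t$ and $F^{k-2}(t)$, hence also the line $\mathbb RP(t)$. So they lie in the Tanaka prolongation
$$\mathfrak q=\mathfrak p\oplus\mathfrak q_0\oplus\mathfrak q_1\oplus\cdots,$$
where $X,f_0$ have degree $-1$ and $\mathfrak q_0$ is the plane of diagonal derivations.

**Lemma 4.** We have $\dim\mathfrak q_1\le1$ and $\mathfrak q_2=0$. Every nonzero element of $\mathfrak q$ has a nonzero 1-jet at the identity.

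*Proof.* The algebra $\mathfrak q$ is bigraded. For a suitable ordering $x,x'$ of the generators, a nonzero bihomogeneous $u\in\mathfrak q_1$ satisfies $[u,x]=h\ne0$ and $[u,x']=0$. Let $\alpha,\beta$ be the eigenvalues of $h$ on $x,x'$. Then
$$[u,(\operatorname{ad}x)^ix']=i\big(\beta+\tfrac{i-1}2\alpha\big)(\operatorname{ad}x)^{i-1}x'.\tag{4}$$

Let $j$ be maximal with $(\operatorname{ad}x)^jx'\ne0$. Thus $j=1$ for $x=f_0$, and $j=r-1$ for $x=X$. Taking $i=j+1$ in (4), we may normalize $(\alpha,\beta)=(2,-j)$. So each generator $x$ admits at most one line of such $u$.

The element $h=[u,x]$ has trace zero on the ideal of $\mathfrak p$ generated by $x'$. Let $(a,b)$ be the sum of the bidegrees of a homogeneous basis of $\mathfrak p$. If both generators admitted such a $u$, we would have
$$2(a-1)=(r-1)b,\qquad2(b-1)=a.$$
This gives $(5-r)b=6$, which is impossible. Hence $\dim\mathfrak q_1\le1$.

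A nonzero bihomogeneous $w\in\mathfrak q_2$ would, after scaling, send one generator to $u$ and the other to 0.

- If $[w,x]=u$, apply $w$ to the relation $(\operatorname{ad}x)^{j+1}x'=0$. By (4) the result is $\sum_{i=1}^ji(i-1-j)\,(\operatorname{ad}x)^{j-1}x'\neq0$.
- If $[w,x']=u$, apply $w$ to $[f_0,[f_0,X]]=0$. The result is $2jf_0\ne0$.

Both cases are contradictory, so $\mathfrak q_2=0$. The last assertion is clear in degrees at most 0. In degree 1 it follows from $[u,[x,x']]=-jx'\ne0$. ∎

The eigenvalue-0 part of $\mathfrak G$ contains $\mathfrak p$, the two gradings of $\mathfrak p$, and $S$. Its dimension is therefore $m+4$ or $m+5$. This proves Theorem A(3). ∎

## 5. Proof of Theorem C

We follow multiplicities along chains of lines. This idea comes from the boundedness proofs for Fano manifolds by Campana, Nadel and Kollár–Miyaoka–Mori (see [6, Ch. V]).

If $u$ is left-invariant and $u^2H=0$, then $H(g\exp su)=H(g)+s\,(uH)(g)$. Hence the orders of vanishing satisfy
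$$\operatorname{ord}_{g\exp su}H\ \ge\ \min(\operatorname{ord}_gH,\operatorname{ord}_guH)\ \ge\ \operatorname{ord}_gH-1.\tag{5}$$

Regard $H\in W$ as a function on $Q=\exp\mathfrak p_{\mathbb C}$ with $XH=0$ and $f_0^2H=0$. These equations imply $f_1f_0H=0$. Note that $q=\lceil m/2\rceil$.

**Lemma 5.** If $H\in W$ and $H,f_0H,f_1H$ vanish to order at least $q$ at the identity of $Q$, then $H=0$.

*Proof.* Let $Y_j$ be the Zariski closure of the alternating product $\exp(\mathbb Cf_0)\exp(\mathbb CX)\exp(\mathbb Cf_0)\cdots$ with $j$ factors. It is irreducible. If $Y_{j+1}=Y_j$, then $Y_j$ is right-invariant under both subgroups and equals $Q$. So $\dim Y_j\ge\min(j,m+1)$.

By (5) and $XH=0$, the function $H$ has order at least $q$ on $Y_2$, at least $q-1$ on $Y_4$, and so on. Thus it vanishes on $Y=Y_{2q}$. This step uses only the hypotheses on $H$ and $f_0H$. If $Y=Q$ we are done. Otherwise $Y$ is a hypersurface.

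Let $R$ be the right-invariant field equal to $f_1$ at the identity. Then $RH\in W$. Since $R-f_1$ vanishes at the identity, both $RH$ and $f_0RH=Rf_0H$ have order at least $q$ there. So $RH$ also vanishes on $Y$.

The field $R$ is not everywhere tangent to $Y$. Indeed, consider a point of the product whose first factor is $\exp(sf_0)$. Varying the second factor shows that the right-invariant field of $X-sf_1$ is tangent to $Y$ there. If $R$ were tangent, the right-invariant fields of both $X$ and $f_0$ would be tangent, which would force $Y=Q$.

Hence $dH=0$ on $Y$. By (5), $H$ vanishes on $Y_{2q+1}=Q$. ∎

**Part 1.** By Lemma 5, an element of $W$ is determined by its $q$-jet. So
$$\dim W\le\binom{m+q}q\le2^q(3/2)^{m+q}\le\sqrt3\cdot2.6^m .$$
Now apply Theorem A.

**Part 2.** Suppose that a nonzero symmetry vanishes to order at least $q$ at an equiregular point. By Lemma 2 it has a nonzero leading term on the nilpotent approximation of $D$, and this term also has order at least $q$. We may therefore assume that $D$ is homogeneous, so that the point lies under a regular covector.

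The lift of the symmetry to $Z$ has order at least $q-1\ge2$. Its class modulo $V$ has order at least $q$. Both properties pass to its nonzero leading term $\xi_0\in\mathfrak G$.

If $l=0$, then $\mathfrak G=\mathfrak a\oplus\mathfrak G_0$ has no nonzero element with zero 1-jet, a contradiction.

If $l>0$, both properties pass to the $S$-components of $\xi_0$. The eigenvalue-0 component vanishes, by Lemma 4 and because $S$ has a nonzero 1-jet. So $\xi_0=\xi_H$. Let $x_i$ be the linear coordinates on $B/[B,B]$. The forms
$$dz-\sum y_i\,dx_i,\qquad\langle dy,P(t)\rangle,\qquad\langle dy,P'(t)\rangle$$
annihilate $V(t)$. Their values on $\xi_H$ are $H$, $f_0H$ and $f_1H$, viewed as functions on $\exp\mathfrak p$. Lemma 5 gives $H=0$, again a contradiction.

In the Fibonacci model, $W$ contains a nonzero homogeneous polynomial $H$ of degree $q$, by (6) below. The symmetry $\xi_H$ has zero $(q-2)$-jet. This proves optimality. ∎

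## 6. Proof of Theorem B

Put $\mathfrak c=[\mathfrak b,\mathfrak b]$ and $\delta=\dim\mathfrak c=c-1$, so that $m=r+\delta$. By Theorem A we must compare $\dim W$ with $\mathrm{Fib}_{m+2}$. We complexify when counting dimensions.

The space $W$ is the graded dual of
$$\mathcal U=U(\mathfrak b)\Big/\sum_tU(\mathfrak b)P(t)^2 .$$
Let $v$ be the cyclic vector, and filter $\mathcal U$ by the subspaces $U(\mathfrak c)F^{\le a}v$. Then $\operatorname{gr}\mathcal U$ is a cyclic module over $U(\mathfrak c)\otimes\operatorname{Sym}F$.

We use the functional description of Feigin and Stoyanovsky [7]. Evaluation on $P(t_1)\cdots P(t_a)$ identifies $(\operatorname{Sym}^aF)^*$ with the symmetric polynomials of degree at most $r-1$ in each variable. Annihilating the multiples of $P(t)^2$ means vanishing on the diagonals, that is, divisibility by $\prod_{i<j}(t_i-t_j)^2$. Therefore
$$\dim\big(\operatorname{Sym}F/(P(t)^2)\big)_a=\binom{r-a+1}a,\qquad\sum_a\binom{r-a+1}a=\mathrm{Fib}_{r+2}.\tag{6}$$

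This settles $\delta=0$. Equality there forces $k=2$. Indeed, the quadric with $P(s)P(t)H=(s-t)^2$ lies in $W$ but not in $W_k$ for $k\ge3$. The value $2n+2$ for $l=0$ is also below the bound.

### 6.1. The range $4\le\delta\le m/14$

Write $C(t_1,\dots,t_j)=[P(t_1),[\dots,P(t_j)]]$. We claim that for a generic set $T$ of $\delta+1$ parameters, these brackets with distinct arguments in $T$ and $j\ge2$ span $\mathfrak c$.

Fix $j$ with $\mathfrak b_j\neq0$. The span in $\mathfrak b_j$ is nonzero when $|T|=j$. If adding a generic parameter does not enlarge it, then exchanging one generic parameter for another does not change it. In that case it is independent of $T$ and equals $\mathfrak b_j$. So $j-1+\dim\mathfrak b_j\le\delta+1$ parameters suffice, which proves the claim.

The iterated commutator of $P(t_1)^2,\dots,P(t_j)^2$ annihilates $v$. Its leading term is
$$2^jC(t_1,\dots,t_j)P(t_1)\cdots P(t_j).$$
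By the claim and density, $\mathfrak c\cdot\operatorname{Sym}^{\delta+1}F\cdot v=0$ in $\operatorname{gr}\mathcal U$. Hence
$$\dim\mathcal U\le\mathrm{Fib}_{r+2}+\binom m\delta\dim U(\mathfrak c)v .$$

The elements $P(t)$, $t\in T$, generate a subalgebra containing $\mathfrak c$, of dimension $\nu\le2\delta+1$. A suitable product of $\nu$ of their one-parameter subgroups is dense in its group, since each new factor can be chosen to raise the dimension.

By (5), a polynomial on that group killed by their squares is determined by its $\nu$-jet. Dually,
$$\dim U(\mathfrak c)v\le\binom{2\nu}\nu\le2\cdot16^\delta .$$

Now use $\binom m\delta\le13^\delta(14/13)^m$ and $\frac{14}{13}208^{1/14}<1.58$. With $\varphi$ the golden ratio and $m\ge14\delta\ge56$, we get
$$\dim\mathcal U-\mathrm{Fib}_{r+2}<2\cdot1.58^m<2\varphi^{m-2}\le2\,\mathrm{Fib}_m\le\mathrm{Fib}_{m+2}-\mathrm{Fib}_{r+2}.$$

### 6.2. Relations for small $\delta$

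*If $\dim\mathfrak b_2=1$, then $\mathfrak b_3=0$.* Suppose otherwise. Write $C(s,t)=\omega(s,t)\gamma$, and choose a nonzero functional $\phi$ on $\mathfrak b_3/[X,\mathfrak b_3]$. Then $\phi([P(t),\gamma])$ is a nonzero constant. The Jacobi identity gives $\omega(s,t)=g(s)-g(t)$ for some polynomial $g$. Since $(s-t)^3$ divides $\omega$, we get $\omega=0$, a contradiction.

So for $1\le\delta\le3$, either $\mathfrak b$ has step two, or its graded dimensions are $(r,2,1)$.

Suppose that $x^2v=y^2v=0$, that $[x,y]=\gamma$, and that $[x,\gamma]=-[y,\gamma]=\zeta$ is central. Then $x^2y=yx^2+2\gamma x+\zeta$. Expanding $x^2y^2v=0$, and then applying $x$ three times, gives successively
$$\gamma(xy+yx)v=\zeta(x-y)v,\qquad\gamma^2xv=-\zeta xyv,\qquad4\zeta\gamma xv=-\zeta^2v,\qquad\zeta^2xv=0.\tag{7}$$
If $\zeta=0$, then also $\gamma^2yv=0$ by symmetry, and hence $\gamma^3v=0$.

### 6.3. Step two

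Apply (7) to $x=P(s)$ and $y=P(t)$. A functional on the bidegree $(a,b)$ part of $\operatorname{gr}\mathcal U$ is a form $h(t_1,\dots,t_a)$ of degree $b$ on $\mathfrak c$. Its coefficients are polynomials of the kind counted in (6). It satisfies, for all $s,t$,
$$\partial_{C(t_1,t_2)}h=0\ \ (a\ge2),\qquad\partial^2_{C(t_1,t)}h=0\ \ (a\ge1),\qquad\partial^3_{C(s,t)}h=0.\tag{8}$$

Let $N_{ab}$ be the dimension of the solution space of (8), and put $\Sigma=\sum_{b\ge1}N_{ab}$. Then $\dim W\le\mathrm{Fib}_{r+2}+\Sigma$.

For $\delta\ge2$ and generic $s$, the points $[C(s,t)]$ trace a curve $\Gamma_s\subset\mathbb P\mathfrak c$. Otherwise antisymmetry would make the direction of $C$ constant.

**The case $\delta=1$.** Only $(a,b)=(0,1),(0,2),(1,1)$ occur. So $\Sigma\le r+2$.

**The case $\delta=2$.** Here $\Gamma_s=\mathbb P\mathfrak c$. By (8), only $(0,1),(0,2),(1,1),(2,1)$ occur. The first three contribute at most $2+3+2r$.

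Write $[C]=[p_1:p_2]$ with coprime symmetric polynomials $p_1,p_2$, not both constant. In bidegree $(2,1)$ we have $h=g\cdot(p_2,-p_1)$. The polynomial $g$ is symmetric, vanishes on the diagonal, and has degree at most $r-2$ in each variable. So $N_{21}\le\binom{r-2}2$.

**The case $\delta=3$.** We always have $N_{01}+N_{02}\le9$ and $N_{11}\le3r$. We also have $N_{21}\le2\binom{r-1}2$, since two components of $h$ determine the third.

*(I) $\Gamma_s$ is not a line.*

- For $a=0$ and $b\ge3$, the form $h$ is divisible by the $(b-2)$-th power of the equation of $\Gamma_s$. These bidegrees contribute at most $3+1$.
- For $a\ge1$ and $b\ge2$, all derivatives of $h$ of order $b-2$ are multiples of one nonsingular conic. This forces $(a,b)=(1,2)$, with $N_{12}\le r$.
- For $b=1$, the vectors $C(t_1,t_j)$ give $N_{31}\le\binom{r-2}3$, and $N_{a1}=0$ for $a\ge4$.

*(II) $\Gamma_s$ is a line $\ell_s=0$.* Take $\ell_s$ with coprime polynomial coefficients. The point $[C(s,t)]$ is $\Gamma_s\cap\Gamma_t$, so the lines have no common point. Thus $\deg_s\ell_s\ge2$, and three generic lines form a triangle.

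By (8), only $a\le2$ and $b\le2$ occur. For $b=2$, the form $h$ is divisible by each $\ell_{t_i}$. Hence $N_{12}\le3(r-2)$ and $N_{22}\le\binom{r-3}2$.

The resulting bounds are:

| Case | Bound for $\Sigma$ | $\mathrm{Fib}_{m+2}-\mathrm{Fib}_{r+2}$ | First comparison |
|---|---|---|---|
| $\delta=1$ | $r+2$ | $\mathrm{Fib}_{r+1}$ | $7<8$ at $r=5$ |
| $\delta=2$ | $2r+5+\binom{r-2}2$ | $\mathrm{Fib}_{r+3}$ | $18<21$ at $r=5$ |
| (I) | $4r+13+2\binom{r-1}2+\binom{r-2}3$ | $2\,\mathrm{Fib}_{r+3}$ | $61<68$ at $r=6$ |
| (II) | $6r+3+2\binom{r-1}2+\binom{r-3}2$ | $2\,\mathrm{Fib}_{r+3}$ | $62<68$ at $r=6$ |

The inequalities persist for larger $r$. At each step the second column grows by a factor at most $3/2$, and the third by a factor at least $3/2$.

There remains $r=5$, $\delta=3$. Divisibility and the degree bound force
$$C(s,t)=(s-t)^3\,(1,\ s+t,\ st)$$
in a suitable basis of $\mathfrak c$. This determines a unique admissible pair, with $k=2$, which we call **exceptional**.

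It belongs to case (II). In bidegree $(2,1)$, the quotient $h/(s-t)^2$ is a quadratic syzygy of $1,s+t,st$. So $N_{21}=18-10=8$, and
$$\dim W\le13+9+15+9+1+8=55=\mathrm{Fib}_{10}.$$

### 6.4. Graded dimensions $(r,2,1)$

Let $\mathfrak b_3=\langle\zeta\rangle$. For generic $s$, the vectors $C(s,t)$ span $\mathfrak b_2$. Hence $[P(s),C(s,t)]\ne0$ generically, and (7) applies to suitable multiples of $P(s)$ and $P(t)$. It gives
$$\zeta^2\mathcal U=\langle\zeta^2v\rangle,\qquad\zeta\,\mathfrak b_2Fv\subset\langle\zeta^2v\rangle.$$
Therefore $\dim\zeta\mathcal U\le\mathrm{Fib}_{r+2}+2+1$.

The case $\delta=2$, applied to $\mathfrak b/\mathfrak b_3$, gives $\dim\mathcal U/\zeta\mathcal U<\mathrm{Fib}_{r+4}$. Hence $\dim\mathcal U<\mathrm{Fib}_{r+5}$, as required.

### 6.5. The exceptional model attains the bound

Realize $F$ as the traceless symmetric $3\times3$ matrices and $\mathfrak c$ as the skew-symmetric ones. Take $P(t)=uu^T$, where $u=u(t)$ runs over the null conic. This algebra is a truncation of the positive part of the twisted affine algebra $A_2^{(2)}$.

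The group $B$ consists of the matrices
$$1+\tau g_1+\tau^2g_2\pmod{\tau^3},\qquad g_1=U,\quad g_2=\Omega+\tfrac12U^2,$$
with $U\in F$ and $\Omega\in\mathfrak c$. Right multiplication by $1+s\tau uu^T$ changes the $6\times3$ matrix $\binom{g_1}{g_2}$ by $s$ times a matrix of rank one. Hence all its minors lie in $W$.

We count leading terms of elements of $W$ with respect to the degree in $\Omega$. Their span is closed under partial derivatives, because right-invariant fields preserve $W$. Write $\operatorname{adj}\Omega=ww^T$, where $w$ is the axial vector of $\Omega$.

- Functions of $U$ alone give 13 dimensions, by (6).
- Maximal minors with two rows from $g_2$ give the 9 independent functions $w_i(Uw)_j$.
- The derivatives of these give all functions of bidegrees $(1,1)$, $(0,2)$ and $(0,1)$ in $(U,w)$. These are $15+6+3$ dimensions.
- Maximal minors with one row from $g_2$ give the entries of $\Omega\operatorname{adj}U$. These span 8 dimensions, because the matrices $\operatorname{adj}U$ span all symmetric matrices, and so the products span $\mathfrak{sl}_3$.
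- The minor $\det g_2$ gives $\tfrac12w^TU^2w$, one more dimension.

The bidegrees are distinct, so $\dim W=55$.

The algebra $\mathfrak{sl}_2$ of the conic acts on $\mathfrak a$ and preserves the curve $V(t)$. So the eigenvalue-0 part of $\mathfrak G$ has dimension $m+5=13$, and $\dim\mathfrak G=68$. The model has corank 4 on an open set of covectors, so it is not equivalent to the Fibonacci model.

All the other inequalities were strict. Theorem A(2) now gives the equality statement and completes the proof of Theorem B. ∎

Explicitly, the exceptional model is the left-invariant distribution $\langle X,f_1,e_3\rangle$ on the 11-dimensional group whose nonzero brackets are
$$[X,f_i]=f_{i+1}\ \ (i=1,2,3),\qquad[X,e_3]=e_4,\qquad[f_1,e_3]=\eta,$$
$$[f_1,f_2]=\gamma_1,\quad[f_1,f_3]=[X,\gamma_1]=\gamma_2,\quad[X,\gamma_2]=\gamma_3,\quad[f_1,f_4]=-2\gamma_3,\quad[f_2,f_3]=3\gamma_3 .$$
Its growth vector is $(3,6,8,10,11)$.
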